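\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\pr}{pr}

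\title{One-cycles and the K3 category of a Gushel--Mukai fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhang defined a filtration on the one-cycles of a general Gushel--Mukai fourfold, modelled on O'Grady's filtration for K3 surfaces.
We prove the expected sheaf/cycle correspondence: the cycle class of any object $E$ of the K3 category is a sum of $\frac12\dim\Ext^1(E,E)$ special conics.
The result holds for all Mukai vectors on one Zariski open set of moduli, so it includes Hodge-special fourfolds.

As applications, we obtain Voisin's conjectures on coisotropic subvarieties and on surface decompositions for the associated hyper-K\"ahler moduli spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Sheaves and cycles}
Let $S$ be a complex projective K3 surface.
O'Grady \cite{OG13} filtered $\CH_0(S)$ by the number of points needed to write a class modulo the Beauville--Voisin class.
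By his work and that of Voisin \cite{V15} and Shen--Yin--Zhao \cite{SYZ}, the second Chern class of an object $E\in D^b(S)$ needs at most
\[d(E)=\tfrac12\dim\Ext^1(E,E)\]
points.
This gives good control of zero-cycles on moduli spaces of objects on $S$.

Those moduli spaces only fill divisors in the moduli of polarized hyper-K\"ahler varieties.
Locally complete families come instead from the K3 categories of cubic and Gushel--Mukai fourfolds.
Shen and Yin \cite{SY} conjectured a version of the bound for cubics, and Zhang \cite{Zh} set up the Gushel--Mukai version.
Both papers verify it for objects coming from rational curves of low degree; see \cite{LPZ} for a further case on cubics.

Let $X$ be a general Gushel--Mukai fourfold, with K3 category $\cA\subset D^b(X)$.
Its conics move in pencils which are parameterized by a double EPW sextic.
The conics over the fixed surface of the covering involution all have one class $o\in\CH_1(X)_\QQ$.
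Call a conic \emph{special} if the corresponding point of the double EPW sextic lies on a rational curve, and set
\[S_m=\{[C_1]+\cdots+[C_m]-m\,o:\ C_i\text{ special}\}\subset\CH_1(X)_\QQ.\]
For $E\in\cA$, let $c(E)$ be the homologically trivial part of $\ch_3(E)$, normalized as in \S\ref{s:involutions}.
\begin{question}
Does $c(E)$ lie in $S_{d(E)}$ for every $E\in\cA$?
\end{question}

\subsection{General versus very general}
We show that it does.
\begin{theorem}\label{thm:main}
Let $X$ be a general Gushel--Mukai fourfold.
Then $c(E)\in S_{d(E)}$ for every object $E\in\cA$.
\end{theorem}
Here \emph{general} means outside a proper Zariski closed subset of moduli which does not depend on $E$.
We do not treat that subset, and we use rational coefficients throughout.
The theorem thus covers a dense open subset of all but finitely many Noether--Lefschetz divisors, with no bound on the Picard rank.

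The arguments for K3 surfaces start from skyscraper sheaves and rigid bundles, and $\cA$ usually has neither.
We proceed in three steps.

When $X$ is \emph{very} general, the numerical Grothendieck group of $\cA$ is a square lattice $\Lambda$.
In \S\ref{s:verygeneral} we show that a general stable object is an extension of two shorter ones, provided their classes span a suitable lattice triangle.
The prototype is Voisin's rational map from the square of a Fano variety of lines \cite{V16}, which Chen \cite{Chen} described by extensions.
An induction on length then proves the theorem for these $X$.

When $X$ is Hodge-special, most objects do not deform with it.
In \S\ref{s:deformation} we extend such an object by a second, very large one, so that the total class lies in $\Lambda$.
The extensions deform to the very general fourfold, and we bring the bound back without losing sharpness.
It follows that the classes satisfying the theorem form a group.
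It also follows that this group contains a class once its moduli space has a Lagrangian subvariety on which $c$ is constant.

Such Lagrangians are built in \S\ref{s:lagrangians} from a duality $\DD$ of $\cA$.
Self-dual objects give some of them, but they miss the classes that pair oddly with both generators of $\Lambda$.
For those we use symmetric maps $A\to\DD A$, whose existence is forced by a Chern class computation.

The passage from large rational equivalence orbits to the filtration is an idea of Voisin \cite{V15}, and the reduction to stable objects follows \cite{SYZ}.

\subsection{An application: coisotropic subvarieties}
As in \cite{SYZ,SY}, the theorem has consequences for moduli spaces.
\begin{corollary}\label{cor:voisin}
Let $X$ be general and let $v$ be a primitive Mukai vector with $v^2=2n-2>0$.
Let $M$ be the moduli space of stable objects of class $v$ for a generic stability condition in the component constructed in \cite{PPZ}.
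Then:
\begin{enumerate}
\item for each $0\le i\le n$, there is a subvariety of $M$ of codimension $i$ swept out by constant cycle subvarieties of dimension $i$, and
\item $M$ is surface decomposable, hence covered by Lagrangian subvarieties.
\end{enumerate}
\end{corollary}
Voisin conjectured (1) in \cite{V16} and (2) in \cite{V22} for all projective hyper-K\"ahler manifolds.

\section{The K3 category}
\subsection{Lattices and moduli spaces}\label{s:facts}
Let $X\subset\operatorname{Gr}(2,5)$ be a smooth ordinary Gushel--Mukai fourfold, with hyperplane class $H$ and tautological bundle $\cU$.
We have $H^4=10$, $H^2c_2(\cU)=4$ and $c_2(\cU)^2=2$.
The category
\[\cA=\langle\cO,\cU^\vee,\cO(1),\cU^\vee(1)\rangle^\perp\]
has Serre functor $[2]$ by \cite{KP}.
Write $\tilde H$ for its Mukai lattice, with pairing $(v,w)=-\chi(v,w)$, and $N\subset\tilde H$ for the Hodge classes.
Put $n(v)=v^2/2+1$.
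We call $E$ \emph{simple} if $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$; then $d(E)=n(v(E))$.

The lattice $N$ contains a primitive sublattice $\Lambda=\ZZ\lambda_1\oplus\ZZ\lambda_2$ with $(\lambda_i,\lambda_j)=2\delta_{ij}$, where
\[\ch\lambda_1=-2+c_2(\cU)-\tfrac1{20}H^4,\qquad \pm\ch\lambda_2=-4+2H-\tfrac16H^3.\]
The Chern character identifies $V=\Lambda^\perp_\QQ$ with the vanishing part of $H^4(X,\QQ)$.
The space $V\cap N_\QQ$ is negative definite.
For very general $X$ it is zero, and $V$ is an irreducible Hodge structure.

\begin{theorem}[\cite{PPZ,BLMNPS}]\label{thm:ppz}
For $X$ in a dense open set of moduli, $\cA$ has a stability condition $\sigma=(Z,\cP)$ with
\[Z(v)=\tfrac1{\sqrt2}\big((v,\lambda_2)+i(v,\lambda_1)\big)\]
for a suitable sign of $\lambda_2$.
It exists in families after an \'etale base change, and has the support property on $N$.

If $v\in N$ is primitive with $v^2\ge-2$, then its moduli space for a generic stability condition in the component of $\sigma$ is a nonempty projective hyper-K\"ahler manifold of K3$^{[n(v)]}$-type.
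For $v^2>0$, the Mukai map $\theta$ is a Hodge isometry from $v^\perp$ onto its second cohomology.
\end{theorem}
For such $v$, let $M(v)$ be the moduli space for a generic small perturbation of $\sigma$.
Its points are simple and $\sigma$-semistable.
Unless stated otherwise, stability refers to $\sigma$.
Write $|v|=|Z(v)|$, so that $v^2\le|v|^2$, with a difference depending only on $v$ modulo $\Lambda$.

\begin{theorem}[{\cite[Theorem 1.4]{Perry}}]\label{thm:perry}
In a family of such fourfolds, the stack of simple objects of $\cA$ with a given class in $\Lambda$ is smooth over the base.
On a fixed $X$, the moduli space of simple objects of any class $v$ is smooth of dimension $2n(v)$.
\end{theorem}

The \emph{polygon} of an object is the path in $\CC$ obtained by adding the central charges of its stable factors in order of decreasing phase.
\begin{lemma}\label{lem:polygon}
Let $A\to G\to Q$ be a nonsplit extension of semistable objects with $\phi(A)<\phi(Q)<\phi(A)+1$.
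Then the polygon of $G$ lies in the triangle with vertices $0,Z(Q),Z(G)$ and avoids $Z(Q)$.
\end{lemma}
\begin{proof}
The phases of $G$ lie in $[\phi(A),\phi(Q)]$, which gives the first claim.
If the polygon passes through $Z(Q)$, the first Harder--Narasimhan factor of $G$ has the phase and mass of $Q$.
Its map to $Q$ is injective, since the kernel has no nonzero map to $A$.
This map is then an isomorphism, and the extension splits.
\end{proof}

\subsection{Two involutions}\label{s:involutions}
Using left and right mutations, define
\[\nu E=\mathbf L_{\cO}\mathbf L_{\cU^\vee}(E(1))[-1],\qquad \DD E=\mathbf R_{\cU}(E^\vee(-1)).\]
The functor $\nu$ is an involution of $\cA$ which acts as $1$ on $\Lambda$ and as $-1$ on $V$; see \cite{KP,BP}.

For $E\in\cA$, Serre duality gives $E^\vee(-1)\in\langle\cU,\cO,\cU^\vee,\cO(1)\rangle^\perp$.
Since $\cU\otimes\omega_X^{-1}=\cU^\vee(1)$, it follows that $\DD E\in\cA$ and $\RHom(\cA,\cU)=0$.
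Since $\cU^\vee(-1)=\cU$, we have $\DD^2\cong\operatorname{id}$, and
\begin{equation}\label{eq:pairing}
\RHom(E,\DD E')=\mathbf R\Gamma(X,E^\vee\otimes E'^\vee(-1))
\end{equation}
for $E,E'\in\cA$.
From the Chern characters, $\lambda_1^\vee(-1)=-\lambda_1-2[\cU]$ and $\lambda_2^\vee(-1)=\lambda_2$, while $V$ is fixed.
So $\DD$ acts on $\tilde H$ as the reflection $v\mapsto v-(v,\lambda_1)\lambda_1$.

The involutions commute on $K_0(\cA)$.
Indeed, $\nu\DD\nu E$ and $\DD E$ both equal $E^\vee(-1)$ modulo the span of $\cU,\cO,\cU^\vee$, and this span meets $K_0(\cA)$ trivially.
Note that $(1-\nu)(1-\DD)$ kills $\tilde H$.
\begin{definition}
For $E\in\cA$, we set $c(E)=\frac14\ch_3\big((1-\nu)(1-\DD)[E]\big)\in\CH_1(X)_\QQ$.
\end{definition}
This class is additive and homologically trivial, and $c(\nu E)=c(\DD E)=-c(E)$.
The other rational Chow groups of $X$ inject into cohomology, and both involutions act as $-1$ on homologically trivial one-cycles.
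Hence $c(E)-\ch_3(E)$ depends only on $v(E)$.
For $v(E)\in\Lambda$, it is a universal combination of $H^3$ and $Hc_2(\cU)$.

\subsection{Two-forms}
A family $\cE$ of objects over a smooth variety defines a holomorphic two-form $\omega_\cE$, by applying $\ch_3(\cE)$ to a fixed generator of $H^{3,1}(X)$.
On the moduli space of simple objects, this is the symplectic form given by Serre duality (cf.~\cite{KM}).
By the argument of Mumford and Bloch--Srinivas \cite{BS}, if a sum $\sum\pm c(\cE_{i,w})$ is independent of the parameter $w$, then $\sum\pm\omega_{\cE_i}=0$.
We will refer to this as \emph{Mumford's theorem}.

Over a generically finite cover of an open subset of the base, the stable factors of a family form families themselves.
So if the general member has stable factors of classes $u_i$, then
\begin{equation}\label{eq:rank}
\operatorname{rank}\omega_\cE\le\sum_i2n(u_i).
\end{equation}

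\section{The filtration}
\subsection{Special objects}
Write $M_i=M(\lambda_i)$, and let $S^{(i)}$ be the set of classes $c(E)$ with $E$ on a rational curve of $M_i$.
By \cite{GLZ}, the objects of $M_1$ are the projections to $\cA$ of the sheaves $\cO_C(1)$, for conics $C\subset X$.
So $S_m$ is the set of sums of $m$ elements of $S^{(1)}$, and we use this as the definition from now on.
In particular $S_0=\{0\}$.

Suppose for the moment that $X$ is very general.
Then $M_i$ has a polarization $h_i$ of square $2$ and is a very general double EPW sextic \cite{OG06}.
Every stable object has $d\ge2$, so by Mukai's inequality \eqref{eq:mukai} below, every simple object with $d=2$ is stable.
Hence $\nu$ acts on $M_i$, and by its action on cohomology it is the covering involution.
The fixed locus $Y_i$ is a smooth Lagrangian surface of general type and Euler number $192$, and it spans the $\PP^5$ of $|h_i|$; see \cite{OG06,Fer}.
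Clearly $c=0$ on $Y_i$, and $-S^{(i)}=S^{(i)}$.

\begin{lemma}\label{lem:surface}
For very general $X$, there are an irreducible projective surface $\Sigma_i$, a morphism $e:\Sigma_i\to M_i$, and an ample class $L$ on $\Sigma_i$ such that:
\begin{enumerate}
\item $c(e(\Sigma_i))=S^{(i)}$, and the symplectic form pulls back nontrivially to $\Sigma_i$;
\item on a resolution of $\Sigma_i$, the class $L$ is numerically equivalent to a $\QQ$-divisor on whose support $c\circ e=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{CMP}, $M_i$ contains an irreducible uniruled divisor $D_i$.
It is ample, so $c(D_i)=S^{(i)}$.
Let $B$ be a projective surface in the Chow variety that parameterizes connected cycles $R_b$ with rational components covering $D_i$.
A general hypersurface of large degree in $\{(b,x):x\in R_b\}$ is finite over $B$.
Take for $\Sigma_i$ a component dominating $B$.
This gives (1).

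Let $\mathcal R$ be the universal cycle over a resolution of $\Sigma_i$.
The class $\mathcal R^*h_i^2$ is the pullback of an ample class on $B$, and we take it for $L$.
The class $\mathcal R^*[Y_i]$ is supported where $R_b$ meets $Y_i$, a proper closed subset on which $c\circ e=0$.
For any curve $\gamma$, the class $\mathcal R_*\gamma$ is Lagrangian.
The Hodge classes in $H^4(M_i,\QQ)$ are spanned by $h_i^2$ and $c_2$, so the Lagrangian ones form a line, which contains $[Y_i]$.
As $Y_i^2=192$, the classes $\mathcal R^*[Y_i]$ and $L$ are numerically proportional with a nonzero ratio.
\end{proof}

We can now say which fourfolds are general.
The data of the lemma, with the ample divisors $D_i$ and their rulings, spread out over a finite cover of a dense open set of moduli.
Stability is an open condition.
We call $X$ \emph{general} if it lies in an open set over which these data spread out and the following hold:
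\begin{enumerate}
\item[(G1)] all semistable objects of class $\lambda_1$ or $\lambda_2$ are stable, and so are their images under $\nu$ and $\DD$;
\item[(G2)] the fixed locus $Y_i$ of $\nu$ on $M_i$ is a smooth surface of general type.
\end{enumerate}
From now on $X$ is general.
We write $\Sigma=\Sigma_1$, and $c(z)$ for $c(e(z))$.

\begin{lemma}\label{lem:norational}
No rational curve of $M_i$ passes through a very general point of $Y_i$.
\end{lemma}
\begin{proof}
The rational curves meeting $Y_i$ form countably many irreducible families.
Each sweeps out a subvariety on which $c=0$, which has dimension at most $2$ by Mumford's theorem.
It is different from $Y_i$ by (G2).
\end{proof}

\begin{lemma}\label{lem:invariance}
After composing $\DD$ with an even shift, we have $\DD\cP(\phi)=\cP(-\phi)$ for all $\phi$.
\end{lemma}
\begin{proof}
The slicing $\cP'(\phi)=\DD\cP(-\phi)$ defines a stability condition with the same central charge $Z$.
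By (G1), the objects of $M_1$ and $M_2$ are stable for both slicings.
As $\theta(\lambda_2)\ne0$ on $M_1$, some object of $M_2$ has a nonzero map to an object of $M_1$.
By Serre duality their phases differ by $\frac12$ in both slicings.
So after an even shift, all these objects have the same phases for $\cP$ and $\cP'$.

Let $E\in\cP(t)$, and let $E_+\in\cP'(\psi)$ be its first Harder--Narasimhan factor for $\cP'$.
Choose a shift $F$ of an object of $M_1$ or $M_2$ whose phase $\phi$ satisfies $\psi-1\le\phi<\psi-\frac12$.
Then $\chi(F,E_+)>0$, and $\Ext^j(F,E_+)=0$ for even $j\neq0$.
So there is a nonzero map $F\to E_+$.
It stays nonzero in $E$, because $(E/E_+)[-1]\in\cP'(<\phi)$.
Hence $t\ge\psi-1$.
This shows $\cP(t)\subset\cP'(\le t+1)$, and the same holds with the slicings exchanged.

We conclude as in \cite[Lemma 6.4]{Br}.
Take a triangle $A\to E\to B$ with $A\in\cP'(t,t+1]$ and $B\in\cP'(\le t)$.
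Then $A\in\cP(\le t)$, since $B[-1]$ and $E$ lie there.
Also $A\in\cP(>t-1)$, since $\cP(\le t-1)\subset\cP'(\le t)$.
Comparing central charges gives $A=0$.
So $\cP(t)\subset\cP'(\le t)$, and by symmetry $\cP=\cP'$.
\end{proof}
We make this shift once and for all.
It does not affect $c$, and it changes \eqref{eq:pairing} by an even shift.

\subsection{Orbits}
The next lemma is a variant of an argument in \cite{V15}.
\begin{lemma}\label{lem:orbit}
Let $O$ be an irreducible closed subvariety of dimension $k$ in a product of $r$ copies of $\Sigma_1$ and $\Sigma_2$.
Suppose a signed sum $\sum\pm c(z_i)$ is constant on $O$.
Let $I_0$ be a set of indices such that $\dim\pr_J(O)\ge|J|$ for all $J\subset I_0$.
Then there are a set $I\supset I_0$ with $|I|\ge k$ and a point of $O$ with $c(z_i)=0$ for all $i\in I$.
\end{lemma}
In particular, if all factors are $\Sigma$, then the constant lies in $S_{r-k}$.
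\begin{proof}
First, any such subvariety has dimension at most $r$.
If it dominates every factor, it is isotropic at a general point by Mumford's theorem.
Otherwise we pass to a general fiber of a non-dominant projection and use induction.
Applying this bound to the fibers of $\pr_J$ gives
\[\dim\pr_J(O)+r-|J|\ge k\quad\text{for every }J.\]

At a general point of $O$, choose for each $i$ a general covector pulled back from $\pr_i(O)$.
By Rado's theorem on independent transversals \cite{Rado}, the covectors indexed by $I_0$ are independent, and all of them together have rank at least $k$.
Extend $I_0$ to the index set $I$ of a basis.
Integrating Fubini--Study forms gives $O\cdot\prod_{i\in I}\pr_i^*L>0$.
Now lift $O$ generically finitely to the product of the resolutions, and replace $L$ by the divisor of Lemma \ref{lem:surface}(2).
The supports must have a common point on the lift.
\end{proof}

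Consider a family of one-cycles $\alpha_w$ over an irreducible variety $W$.
The locus in $W\times\Sigma^m$ where $\alpha_w=\sum c(z_i)$ is a countable union of closed subsets.
So if $\alpha_w\in S_m$ for very general $w$, then this holds for every $w$.
Moreover, the locus then contains an irreducible closed subset which is surjective and generically finite over $W$.
We call it a \emph{lift}.
The same remarks apply when $X$ varies with $w$.

\begin{definition}
An object $E$ is \emph{good} if $c(E)\in S_{d(E)}$.
A component of a moduli space of simple objects is good if all its points are.
\end{definition}
A good component of dimension $2n$ has a lift to $\Sigma^n$.
By Mumford's theorem, the lift is generically finite over $\Sigma^n$ as well.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $M$ be a good component of dimension $2n$.
If $\alpha+c(A)\in S_{m+n}$ for general $A\in M$, then $\alpha\in S_m$.
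\end{lemma}
\begin{proof}
Lift $\alpha+c(A)$ to $\Sigma^{m+n}$ and $c(A)$ to $\Sigma^n$.
Together these give a subvariety of dimension $2n$ in $\Sigma^{m+2n}$ with signed sum $\alpha$.
Apply Lemma \ref{lem:orbit}.
\end{proof}

\subsection{Reduction to stable objects}
\begin{lemma}\label{lem:reduction}
If all stable objects are good, then all objects are good.
\end{lemma}
\begin{proof}
For a triangle $A\to E\to B$ with $\Ext^{\le0}(A,B)=0$, Mukai's inequality reads
\begin{equation}\label{eq:mukai}
d(A)+d(B)\le d(E).
\end{equation}
It only uses Serre duality; see \cite{SYZ}.
So we may assume that $E$ is semistable.
Splitting off the largest subobject built from a given stable subobject, we may further assume that $E$ is an iterated extension of $m\ge2$ copies of a stable object $F$.
Let $v=v(F)$.
Then $c(E)\in S_{mn(v)}$ and $d(E)=m^2v^2/2+\dim\Hom(E,E)$.

The inequality $d(E)\ge mn(v)$ is clear unless $v^2=0$.
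In that case $\Ext^*(F,F)$ is an exterior algebra on two generators, and it is formal by \cite{Dav}.
So $E$ corresponds to a module of length $m$ over $\CC[[x,y]]$.
Its endomorphism algebra has dimension at least $m$, because the variety of pairs of commuting matrices is irreducible.
\end{proof}

\section{Very general fourfolds}\label{s:verygeneral}
In this section $X$ is very general, so $N=\Lambda$.
We identify $\Lambda_{\mathbb R}$ with $\CC$ through $Z$.
By a \emph{component of class $v$} we mean an irreducible component of the moduli space of stable objects of class $v$.
For primitive $v$, the only one is $M(v)$.

\subsection{Extensions}
\begin{definition}
A decomposition $v=x+y$ into linearly independent vectors is \emph{admissible} if:
\begin{enumerate}
\item $x$ is primitive,
\item $0\le-(x,y)<2\min(n(x),n(y))$, and
\item $(p,v-p)>0$ for each lattice point $p$ of the triangle $0,x,v$ other than its vertices.
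\end{enumerate}
\end{definition}
Condition (3) says that these points lie in the open disk with diameter $[0,v]$.
It is symmetric in $x$ and $y$.

\begin{proposition}\label{prop:triangle}
Let $v=x+y$ be admissible, and let $U_y$ be a component of class $y$.
Then there are a component $U_v$ of class $v$ and an irreducible variety $B$ of dimension at least $n(x)+n(y)+n(v)$ with dominant maps to $M(x)$, $U_y$ and $U_v$.
The map $B\to M(x)\times U_y$ is generically finite onto its image, and the three objects attached to a point of $B$ satisfy $c(E_v)=c(E_x)+c(E_y)$.
\end{proposition}
\begin{proof}
Put $k=1-(x,y)$, so that $n(v)=n(x)+n(y)-k$.
Choose shifts so that the phases of $x$ and $y$ differ by less than $1$.
Given a pair in $M(x)\times U_y$, let $E_-$ be the object of smaller phase and $E_+$ the other.
The complex $\RHom(E_-,E_+)$ lives in degrees $0,1$ and has rank $k-1$.
So each component of the locus $\Theta$ where $\Ext^1(E_-,E_+)\ne0$ has codimension at most $k$.

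We claim that some component of $\Theta$ dominates both factors.
Choose a smooth projective alteration $M'$ of $M(x)$ with a universal family.
Choose a variety $U'$ \'etale over $U_y$ with a universal family, and a smooth compactification $\bar U$ to which the family extends as a complex.
Let $\cV$ be the relative $\RHom$ on $M'\times\bar U$.

Project $\ch\cV$ to the quotient ring $H^{0,*}(M')\otimes H^{*,0}(\bar U)$.
The only cohomology of $X$ off the Hodge diagonal is $H^{3,1}\oplus H^{1,3}$.
So Grothendieck--Riemann--Roch shows that the image is $k-1+a\,\bar\omega_{M'}\otimes\omega_{\bar U}$ with $a\ne0$.
Hence $c_{2j}(\cV)$ has image $(-a\,\bar\omega_{M'}\otimes\omega_{\bar U})^j/j!$, which is nonzero for $j=\min(n(x),n(y))$.

Away from $\Theta$ and the boundary of $\bar U$, the complex $\cV$ is a vector bundle of rank $k-1<2j$.
So $c_{2j}(\cV)$ is supported on these loci.
But a class supported over a divisor in either factor has zero image in the quotient ring.
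This proves the claim.

Let $B$ be a smooth generically finite cover of an open subset of such a component, carrying a family of nonsplit extensions $E_-\to G\to E_+$.
These exist by Serre duality.
The form $\omega_G$ is the restriction of a symplectic form to a subvariety of codimension at most $k$.
So it has rank at least $2n(v)$.

Suppose the general $G$ has $m\ge2$ stable factors, of classes $u_1,\dots,u_m$ in order of decreasing phase.
Put $p_i=u_1+\cdots+u_i$.
By Lemma \ref{lem:polygon} and admissibility, the angle at $p_i$ between $0$ and $v$ exceeds $\pi/2$ for $i<m$.
By convexity, so does the angle at $p_i$ between $p_{i-1}$ and $v$.
As all pairings in $\Lambda$ are even, $(u_i,v-p_i)\ge2$.
Therefore
\[\sum_in(u_i)=n(v)+m-1-\sum_{i<m}(u_i,v-p_i)<n(v),\]
contradicting \eqref{eq:rank}.
So the general $G$ is stable, and the rank of $\omega_G$ shows that $B$ dominates a component of class $v$.
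\end{proof}

\begin{corollary}\label{cor:twoofthree}
In this situation, suppose $M(x)$ is good.
Then $U_y$ is good if and only if $U_v$ is.
\end{corollary}
\begin{proof}
Suppose $U_y$ is good.
The fiber of $B\to U_v$ through a general point has dimension at least $n(x)+n(y)-n(v)$.
Through the lifts of $M(x)$ and $U_y$, it gives a subvariety of $\Sigma^{n(x)+n(y)}$ of the same dimension with constant sum $c(E_v)$.
Lemma \ref{lem:orbit} gives $c(E_v)\in S_{n(v)}$.
For the converse, argue in the same way with the fibers of $B\to U_y$, which map generically finitely to their images in $M(x)$.
\end{proof}

\subsection{The two EPW sextics}
\begin{proposition}\label{prop:base}
The spaces $M_1$ and $M_2$ are good.
\end{proposition}
\begin{proof}
Let $W=M(\lambda_1+\lambda_2)$, a sixfold of Picard rank one.
The triangle $0,\lambda_1,\lambda_1+\lambda_2$ contains no other lattice points.
So by Lemma \ref{lem:polygon}, every nonsplit extension of $E_1\in M_1$ by $E_2\in M_2$ lies in $W$.
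By Mumford's theorem, the locus $\Theta\subset M_1\times M_2$ where one exists is a proper subset.
It is the zero divisor of the determinant section, which is a bilinear form in $H^0(h_1)\otimes H^0(h_2)$.
By Proposition \ref{prop:triangle}, a component of $\Theta$ dominates both factors, so this form has rank at least two.
Let $B$ be a smooth projective model of this family of extensions.
It has dimension $7$ and a surjection $q:B\to W$.

\emph{Step 1: $c(M_i)\subset S^{(1)}+S^{(2)}$.}
Consider the preimage in $B$ of a general complete intersection curve of $W$.
On this surface, $h_1$ and $h_2$ are nef and nonzero, and their sum is big.
So $h_1h_2>0$ there by the Hodge index theorem, and $q_*(h_1h_2)\ne0$.
Thus the part of $B$ over $D_1\times D_2$ has an image in $W$ containing a divisor, which is ample.
It follows that the value of $c$ on any curve of $W$ where $c$ is constant lies in $S^{(1)}+S^{(2)}$.

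As $E_1$ varies, the hyperplane sections $\Theta_{E_1}\cap Y_2$ move, because $Y_2$ spans $\PP^5$.
So for very general $E_1$, there is a curve $\gamma\subset\Theta_{E_1}\cap Y_2$ through a very general point of $Y_2$.
Form a family of extensions $G$ of $E_1$ by the objects of $\gamma$.
It satisfies $c(G)=c(E_1)$.
If $G$ were constant, then $\gamma$ would lie in the image of the rational map $\PP\Hom(G,E_1)\dashrightarrow M_2$ given by taking kernels.
This contradicts Lemma \ref{lem:norational}.
So $G$ traces a curve in $W$, and $c(E_1)\in S^{(1)}+S^{(2)}$.
The case of $M_2$ is symmetric.

\emph{Step 2: $S^{(2)}\subset S^{(1)}$.}
At a general point of $B$, the fiber of $q$ is tangent to the kernel of the symplectic form on $\Theta$.
This kernel projects nontrivially to both $M_i$, since our component of $\Theta$ is pulled back from neither factor.
So the general fiber meets the preimages of both $D_1$ and $D_2$.
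By Step 1, each $G\in W$ therefore has two expressions
\[c(G)=c(a)+c(a')+c(b)=c(a'')+c(b')+c(b''),\]
with $a,a',a''\in\Sigma_1$ and $b,b',b''\in\Sigma_2$.
Realize these six points as morphisms from a generically finite cover $W'$ of $W$.
By Mumford's theorem, both triples define dominant maps.

The map $b$ cannot be constant along the fibers of $b'$ and also along those of $b''$.
Say it is nonconstant on a component of a general fiber of $b''$.
This component gives a subvariety of dimension $4$ in the product of the other five surfaces, with signed sum $c(b'')$.
On it $b'$ is dominant.
So Lemma \ref{lem:orbit} applies with $I_0=\{b,b'\}$, and gives $c(b'')\in S^{(1)}$.

The two steps together give $c(M_i)\subset S_2$.
\end{proof}

\subsection{Induction in the lattice}
\begin{proposition}\label{prop:verygeneral}
Theorem \ref{thm:main} holds for very general $X$.
\end{proposition}
\begin{proof}
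Write vectors as $v=(s,m)$ in the basis $\lambda_1,\lambda_2$.
Admissibility is invariant under the symmetries of $\Lambda$, so we describe decompositions for $s\ge m\ge0$.
We first show by induction on $v^2$ that \emph{some} component of class $v$ is good, whenever $v$ is primitive, or $s-m$ is odd, or $s-m\le2$.
By Corollary \ref{cor:twoofthree}, it suffices to find an admissible decomposition into shorter vectors of these kinds.
For shorter vectors, the upper bound in condition (2) is automatic.

We also use the diagonal coordinates $[s+m,s-m]$, in which $\Lambda$ consists of the pairs of equal parity.
In either coordinate system, the rectangle with diagonal $[0,v]$ lies in the open disk of condition (3), apart from its four corners.
This gives two recipes, in which every lattice point of the triangle other than $x$ lies in the rectangle.
\begin{enumerate}
\item[(A)] Suppose $v$ is $(a,b)$, or $[a,b]$ with $a,b$ even, where $a,b\ge0$ are in either order, $a\le b+2$ and $a^2>2b+2$.
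Take $x$ and $y$ with coordinates $a-1,-1$ and $1,b+1$.
\item[(B)] Suppose $v=[a,b]$ with $a\ge b\ge3$ odd.
Take $x=[a,-1]$ and $y=[0,b+1]$.
\end{enumerate}
In both, $(x,y)\le0$, the vectors $x,y$ are shorter than $v$, and the only corners of the rectangle that are lattice points of the triangle are $0$ and $v$.
The summands are primitive, except for $y$ in (B), which lies on a diagonal.

Recipe (B) covers odd $s-m\ge3$.
Recipe (A) covers $s-m\le2$, except for $(1,0)$, $(1,1)$, $(2,1)$ and $(2,2)$.
Finally, let $v$ be primitive with $\delta=s-m\ge4$ even, so that $m$ is odd.
Recipe (A) applies to $(m,s)$ or to $[s-m,s+m]$, unless
\[(m-1)^2\le2\delta+3\quad\text{and}\quad(\delta-1)^2\le4m+3.\]
The only solution is $v=(7,3)$.

Let us treat the five exceptions.
The vector $(1,0)$ is Proposition \ref{prop:base}.
The decompositions
\[(1,1)=(1,0)+(0,1),\quad(2,1)=(0,1)+(2,0),\quad(7,3)=(4,-3)+(3,6)\]
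are admissible.
For the last one, the points to check outside the rectangle are $(j,-1)$ for $2\le j\le5$, and $(3,-2),(4,-2)$.
As for $(2,2)$, recipe (A) derives $(3,1)$ from $(2,-1)$ and $(1,2)$ alone.
We then apply Corollary \ref{cor:twoofthree} backwards to $(3,1)=(1,-1)+(2,2)$.
This needs a component of class $(2,2)$ to exist.
A nonsplit extension of two distinct stable objects of class $(1,1)$ is simple and semistable.
It moves in a family of dimension $18$, whose general member is stable by \eqref{eq:rank}.

In particular, $M(v)$ is good for every primitive $v$.
Now let $U_y$ be any component of class $y=ky_0$, with $y_0$ primitive and $k\ge2$.
By Corollary \ref{cor:twoofthree}, it is good if there is an admissible decomposition $v=x+y$ with $v$ primitive.
If $y_0^2=2$, take $x$ of square $2$ orthogonal to $y_0$.

If $y_0^2>2$, choose a basis $x_0,w$ of $\Lambda$ with $(x_0,y_0)=-2$ and $(w,y_0)=0$.
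Take $x=x_0+lw$, with $l$ large and such that $v=x+y$ is primitive.
This is possible because the $x_0$-coordinate of $v$ is a fixed nonzero integer.
Condition (2) holds as $-(x,y)=2k$.
Each lattice point $p\ne y$ of the triangle $0,y,v$ has $(p,y_0)\le(v,y_0)$.
So it lies in the right triangle with vertices $0$, $v$ and $y-2y_0/y_0^2$.
The last vertex is not a lattice point, so condition (3) holds.

Thus all stable objects are good, and Lemma \ref{lem:reduction} applies.
\end{proof}

\section{Deformation to a very general fourfold}\label{s:deformation}
We return to a general $X$, where $N$ may be larger than $\Lambda$.

\subsection{Constant families}
For a family $\cF$ of objects over $P$ and $w\in\tilde H_\QQ$, write $\theta_\cF(w)=c_1(\RHom(w,\cF))\in H^2(P,\QQ)$.
\begin{definition}
A \emph{constant family} of class $f$ and value $\alpha$ is a family $\cF$ of simple objects of class $f$ over a smooth connected projective variety $P$, such that $c(\cF_p)=\alpha$ for all $p$, and
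\begin{equation}\label{eq:nondeg}
\int_P\theta_\cF(w)^{\dim P}\ne0
\end{equation}
for some $w\in f^\perp$.
Its \emph{defect} is $n(f)-\dim P$.
\end{definition}
A single simple object $E$ is a constant family of defect $d(E)$.
Our aim is to show that a family of defect $m$ has its value in $S_m$.

\begin{proposition}\label{prop:deform}
Consider a constant family of class $f\in\Lambda$, value $\alpha$ and defect $m$.
If \eqref{eq:nondeg} holds for some $w\in V$, then $\alpha\in S_m$.
\end{proposition}
Specialization alone would give $\alpha\in S_{n(f)}$.
The class $w$ is used to show that $P$ is not contracted in $\Sigma^{n(f)}$.
\begin{proof}
Put $n=n(f)$ and $j=\dim P$.
Choose a family of general fourfolds over a smooth affine curve $T$, with fiber $X$ at $0$ and with very general fibers satisfying Proposition \ref{prop:verygeneral}.
We may assume that $M_1$ and $\Sigma$ form families $\mathcal M$ and $\boldsymbol\Sigma$ over $T$.

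By Jouanolou's trick, there is an affine space bundle $\tilde P\to P$ with $\tilde P$ affine.
By Theorem \ref{thm:perry}, the pullback of $\cF$ extends to the formal neighborhood of $\tilde P\times\{0\}$ in $\tilde P\times T$.
By Grothendieck existence and Artin approximation, it extends to a family of simple objects over a connected \'etale neighborhood $\mathcal W$, with $\mathcal W_0=\tilde P$.
We keep the name $\cF$.
Its very general member is good, so there is a lift $\Gamma\subset\mathcal W\times_T\boldsymbol\Sigma^n$.
Let $\Gamma'$ be its pushforward to the smooth variety $\mathcal W\times_T\mathcal M^n$.

Over a disk around $0$, transport $w$ to the nearby fibers and put
\[u(w)=\theta_\cF(w)-\sum_{i=1}^n\pr_i^*\theta(w)\in H^2(\mathcal W\times_T\mathcal M^n,\QQ).\]
Let $t$ be very general, and let $\tilde\Gamma$ resolve a component of $\Gamma_t$.
The map $u:V\to H^2(\tilde\Gamma,\QQ)$ is induced by a family of rationally trivial one-cycles on $X_t$.
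By \cite{BS}, its image is spanned by divisor classes.
But $V$ is an irreducible Hodge structure which is not of Tate type.
So this map is zero, and $u(w)\cdot[\Gamma']$ vanishes on the fiber over $t$.

Any compact cycle in the central fiber can be moved into all nearby fibers, as the projection to $T$ is a submersion.
So $u(w)\cdot[\Gamma'_0]=0$ in $H^*(\tilde P\times M_1^n,\QQ)$.
It follows that
\[\Big(\sum_i\pr_i^*\theta(w)\Big)^j\cdot[\Gamma'_0]=\theta_\cF(w)^j\cdot[\Gamma'_0].\]
The right side pushes forward to $\deg(\Gamma/\mathcal W)\,\theta_\cF(w)^j$, which is nonzero in $H^*(\tilde P,\QQ)=H^*(P,\QQ)$.
Hence the closure of the image of $\Gamma_0$ in $\Sigma^n$ has dimension at least $j$.
On it $\sum c(z_i)=\alpha$, so Lemma \ref{lem:orbit} gives $\alpha\in S_{n-j}$.
\end{proof}

\subsection{Attaching a large object}
Fix a constant family $(P,\cF)$ of class $f$, value $\alpha$ and defect $m$.
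A \emph{window} for it is a compact interval $I$ of positive length such that $|\phi-\psi|<\frac12$ for all $\phi\in I$ and all Harder--Narasimhan phases $\psi$ of the $\cF_p$.

\begin{lemma}\label{lem:orthogonal}
Fix a window $I$ and a coset of $\Lambda$ in $N$.
Let $b$ be a primitive vector of this coset, with phase in $I$ and $|b|\gg0$.
Then for general $A\in M(b)$, the complex $\RHom(\cF_p,A)$ is concentrated in degree $1$ for all $p\in P$.
\end{lemma}
\begin{proof}
The stable factors $F$ of the $\cF_p$ have bounded mass, so they have finitely many classes.
By Serre duality and the bound on phases, it suffices to show that a general $A$ has no nonzero map to or from a stable object $F$ of one of these classes and phases.
The two directions are symmetric, so suppose that the general $A$ receives a nonzero map $F\to A$.
Let $u_1,\dots,u_l$ be the classes of the stable factors of its cone.
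By \eqref{eq:rank},
\begin{equation}\label{eq:large}
|b|^2\le\sum_i(|u_i|^2+2)+O(1),
\end{equation}
where all constants are independent of $b$.
We also have $\sum|u_i|\le|b|+O(1)$, and each $|u_i|\ge1/\sqrt2$.

We claim that $\mu=\max|u_i|$ is at most $|b|-\epsilon$ for a fixed $\epsilon>0$.
This is clear if $F$ and $A$ have the same phase.
Otherwise, apply Lemma \ref{lem:polygon} to the cone, which is an extension of $F[1]$ by $A$.
The triangle has a side of length $|b|$ and a side of bounded length meeting at the vertex $-Z(F)$.
The angle there is acute and bounded away from $\pi/2$.
The vertices of the polygon are at distance at least $1/\sqrt2$ from this corner.
Cutting off the corner decreases the diameter by a fixed amount, which proves the claim.

Fix a large constant $K$.
If $\mu\ge|b|-K$, then $l$ and the other $|u_i|$ are bounded.
The right side of \eqref{eq:large} is then at most $(|b|-\epsilon)^2+O(1)$.
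If $\mu<|b|-K$, it is at most $(|b|-K+2\sqrt2)(|b|+O(1))+O(1)$.
Both contradict \eqref{eq:large} for $|b|\gg0$.
\end{proof}

For such $A$, let $\cV=\Ext^1(\cF,A)$, a bundle of rank $r=(f,b)$ on $P$.
The bundle of lines $P'=\PP(\cV)$ carries a universal extension
\[A\to\cF'\to\cF\otimes\cO_{P'}(-1).\]
Its members are simple, of class $f+b$, with $c=\alpha+c(A)$.
Since $n(f+b)=n(f)+n(b)+r-1$, we have
\[n(f+b)-\dim P'=m+n(b).\]
With $\xi=c_1(\cO_{P'}(1))$, we also have $\theta_{\cF'}(w)=\theta_\cF(w)+(w,f)\xi$.

\begin{proposition}\label{prop:attach}
Suppose $f\notin\Lambda$, and let $I$ be a window.
There is a nonzero polynomial $Q$ on $-f+\Lambda$ with the following property.
If $b\in-f+\Lambda$ is primitive, with phase in $I$, $Q(b)\ne0$ and $|b|\gg0$, then
\[\alpha+c(A)\in S_{m+n(b)}\quad\text{for all }A\in M(b).\]
\end{proposition}
Such $b$ exist, even for several polynomials at once.
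Indeed, the primitive vectors of a coset that lie in an open sector are Zariski dense in it.
\begin{proof}
As $f+b\in\Lambda$, it suffices to check the hypothesis of Proposition \ref{prop:deform} for $\cF'$.
Let $j=\dim P$.
Condition \eqref{eq:nondeg} is Zariski open in $f^\perp$, and $f$ has nonzero components in both $\Lambda_\QQ$ and $V$.
So it holds for some $a+w\in f^\perp$ with $a\in\Lambda_\QQ$, $w\in V$ and $(w,f)=-(a,f)\ne0$.

Put $\ell=\theta_\cF(w)/(w,f)$.
Then
\[\int_{P'}\theta_{\cF'}(w)^{r-1+j}=(w,f)^{r-1+j}\int_Ps_j(\cV\langle-\ell\rangle),\]
where $s_j$ is the Segre class of the rationally twisted bundle.
Let $Q(b)$ be the last integral.
The Chern character of $\cV\langle-\ell\rangle$ is linear in $b$.
So $Q$ is a polynomial of degree at most $j$, and its part of degree $j$ is
\[\frac{(-1)^j}{j!}\int_Pc_1(\cV\langle-\ell\rangle)^j=\frac{(-1)^j}{j!}\int_P\theta_\cF\Big(b-\frac{(b,f)}{(w,f)}w\Big)^j.\]
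This is nonzero at $b=a\in\Lambda_\QQ$.
Hence $Q$ does not vanish identically on $-f+\Lambda$.
\end{proof}

\subsection{The group of good classes}
Call a coset of $\Lambda$ in $N$ \emph{good} if all simple semistable objects with class in it are good.
Let $N'\subset N$ be the union of the good cosets.

\begin{proposition}\label{prop:group}
The set $N'$ is a subgroup containing $\Lambda$.
\end{proposition}
\begin{proof}
It contains $\Lambda$ by Proposition \ref{prop:deform}, with $P$ a point.
It is stable under $-1$ because $-S_m=S_m$.
Let $\gamma_1,\gamma_2$ be nonzero good cosets, and let $E$ be simple and semistable with class $v\in-\gamma_1-\gamma_2$.

Choose a large primitive $b\in\gamma_1$, not proportional to $v$, with phase near that of $E$.
For general $A\in M(b)$, the extensions of $E$ by $A$ form a constant family over a projective space.
Here \eqref{eq:nondeg} holds for any $w\in(v+b)^\perp$ with $(w,v)\ne0$.
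This family has a window, its class is in $-\gamma_2$, and its defect is $n(v)+n(b)$.
As $\gamma_2$ is good, Proposition \ref{prop:attach} and Lemma \ref{lem:cancel} give $c(E)+c(A)\in S_{n(v)+n(b)}$.
As $\gamma_1$ is good, a second cancellation gives $c(E)\in S_{n(v)}$.
\end{proof}

\begin{proposition}\label{prop:lagrangian}
Let $u$ be primitive with $u^2\ge-2$ and $(u,\lambda_2)>0$.
Suppose $M(u)$ has a subvariety of dimension $n(u)$ on which $c$ is constant.
Then $u\in N'$.
\end{proposition}
\begin{proof}
We may assume $u\notin\Lambda$.
An alteration of the subvariety carries a constant family $\cF$ of defect $0$, where \eqref{eq:nondeg} holds because some $\theta(w)$ is ample.
Let $\alpha$ be its value.
The family $\DD\cF$ has value $-\alpha$, defect $0$ and class in the same coset.
By Lemma \ref{lem:invariance}, the two families have a common window around $0$.
So for some $b$, we have $\pm\alpha+c(A)\in S_{n(b)}$ for all $A\in M(b)$.
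The two lifts give a subvariety of $\Sigma^{2n(b)}$ with signed sum $2\alpha$, and it has dimension $2n(b)$ by Mumford's theorem.
By Lemma \ref{lem:orbit}, $\alpha=0$.

Now let $E$ be simple and semistable with class $v\in u+\Lambda$, and suppose $Z(v)\notin\mathbb R_{<0}Z(u)$.
After an even shift, $E$ and $\cF$ have a common window.
Choose $b$ as in Proposition \ref{prop:attach} for both.
The statement for $\cF$ says that $M(b)$ is good.
The statement for $E$ and Lemma \ref{lem:cancel} then show that $E$ is good.

By shifting, it follows that $M(b)$ is good for all $b\in-u+\Lambda$ outside one ray.
So the same argument applies to the remaining objects $E$.
\end{proof}

\section{Constant cycle Lagrangians}\label{s:lagrangians}
It remains to show that $N'=N$.
We call $(v,\lambda_1)$ the \emph{height} of $v$.
Every coset of $\Lambda$ contains vectors of height $0$ or of height $-1$, with arbitrarily large square.

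\subsection{Self-dual objects}
\begin{proposition}\label{prop:height0}
Every class of height $0$ lies in $N'$.
\end{proposition}
\begin{proof}
Suppose not.
By Theorem \ref{thm:ppz}, there are then objects of $\cP(0)$ with class outside $N'$.
Choose one of minimal mass, and let $u$ be its class.
Since $N'$ is a group, all semistable objects of class $u$ are stable.
In particular $u^2\ge-2$, and $u$ is primitive by minimality.
Moreover $M(u)$ is the moduli space for $\sigma$ itself.

If $M(u)$ is a point or a K3 surface, apply Proposition \ref{prop:lagrangian} to the point or to a rational curve.
Otherwise, $\DD$ acts on $M(u)$ by Lemma \ref{lem:invariance}, and it sends $\theta(w)$ to $-\theta(\DD w)$.
The invariant part of $H^2$ is spanned by $\theta(\lambda_1)$, which is therefore ample up to sign.
So $\DD$ is the antisymplectic involution attached to a polarization of square $2$.
By \cite{FMOS}, the number of components of its fixed locus equals the divisibility of this polarization; in particular the fixed locus is nonempty.
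It is Lagrangian, and $c=0$ on it.
In all cases Proposition \ref{prop:lagrangian} gives $u\in N'$, a contradiction.
\end{proof}

\subsection{Symmetric maps}
Let $v$ have height $-1$, with $(v,\lambda_2)>0$ and $n=n(v)\ge2$.
All semistable objects of class $v$ are stable, as the height is indivisible.
Take $A\in M(v)$ with phase in $(-\frac12,0)$.
By Lemma \ref{lem:invariance}, $\RHom(A,\DD A)$ lives in degrees $0$ and $1$.

\begin{proposition}\label{prop:symmetric}
The locus of $A\in M(v)$ with $\Hom(A,\DD A)\ne0$ has dimension at least $n+2$.
\end{proposition}
We will need a consequence of Markman's work on monodromy.
Let $\cE$ be the twisted universal family on $M(v)\times X$.
Its class $\kappa\in H^*(M(v),\QQ)\otimes\tilde H$ is defined up to multiplication by the exponential of a class in $H^2(M(v),\QQ)$.
We normalize it so that its component in $H^2\otimes\tilde H$ lies in $H^2\otimes v^\perp$.

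\begin{lemma}\label{lem:markman}
For each nonzero isotropic $y\in v^\perp_\CC$, there is a graded surjection of rings $H^*(M(v),\CC)\to\CC[t]/(t^{n+1})$, with $t$ in degree $2$, which sends $\kappa$ to $v+ty$.
\end{lemma}
\begin{proof}
If $y$ has type $(2,0)$, take the projection onto $H^{0,*}(M(v))$.
By \cite{PPZ,Bot}, the pair $(M(v),\kappa)$ is deformation equivalent to a moduli space of sheaves on a K3 surface with its normalized universal class.
By \cite{Mar}, a finite index subgroup of $O(v^\perp)$ then acts on $H^*(M(v),\QQ)$ by ring automorphisms, and its diagonal action fixes $\kappa$.
The Zariski closure of this action still fixes $\kappa$, and it is transitive on nonzero isotropic vectors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symmetric}]
By \eqref{eq:pairing}, the twisted complex $\RHom(\cE,\DD\cE)$ on $M(v)$ splits as $\cV^+\oplus\cV^-$, according to the symmetric and exterior squares of $\cE^\vee$.
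The sum of the two ranks is $-(v,\DD v)=3-2n$.

The difference is $\tau(v)=\chi(\psi^2(v^\vee)(-1))$, where $\psi^2$ is the Adams operation.
On $X$ we have
\[e^{-H}\operatorname{td}(X)=1+\tfrac1{12}(H^2+c_2(\cU)).\]
So $\tau$ vanishes on $V$ and on $\lambda_2$, while $\tau(\lambda_1)=4\cdot\frac12-16\cdot\frac12=-6$.
Hence $\tau(v)=-3(v,\lambda_1)=3$, and $\cV^+$ has rank $3-n$.
The locus where $\cV^+$ has nonzero $H^0$ thus has codimension at most $n-2$, if it is nonempty.

Suppose it is empty.
Then $\cV^+[1]$ is a twisted vector bundle of rank $n-3$.
Apply Lemma \ref{lem:markman} with $(y,\lambda_1)\ne0$.
The image of $\ch\cV^++\ch\cV^-$ is $-(v-ty,\DD(v-ty))$, whose $t^2$-coefficient is $(y,\lambda_1)^2$.
The image of $\ch\cV^+-\ch\cV^-$ has degree at most one in $t$, because $\psi^2$ is additive.
So the total Chern class of $\cV^+[1]$ maps to
\[\sum_k\gamma_kt^k=\exp(at+bt^2),\qquad b=\tfrac12(y,\lambda_1)^2\ne0,\]
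modulo $t^{n+1}$.
Chern classes above the rank vanish for any rational twist, so $\gamma_n=\gamma_{n-1}=0$.
But the recursion $(k+1)\gamma_{k+1}=a\gamma_k+2b\gamma_{k-1}$ then gives $\gamma_0=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction}, it suffices to show $N'=N$.
Suppose not.
By Proposition \ref{prop:height0}, there are classes $v\notin N'$ of height $-1$ with $v^2\ge-2$ and $(v,\lambda_2)\ge0$.
Choose one with $(v,\lambda_2)$ minimal.
This minimum is positive: otherwise $\lambda_1=(-v)+\DD v$ would be the class of a strictly semistable object, against (G1).
We will find a subvariety of $M(v)$ of dimension $n=n(v)$ on which $c$ is constant, contradicting Proposition \ref{prop:lagrangian}.
For $n\le1$, take a point or a rational curve.
So assume $n\ge2$.

We claim that every nonzero map $g:A\to\DD A$ with $A\in M(v)$ has its cone in $M_1$.
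Let $K$, $J$ and $Q$ be its kernel, image and cokernel in the heart $\cP(-\frac12,\frac12]$.
The stable factors of $K$ have negative height, those of $Q$ have positive height, and $v(Q)-v(K)=\lambda_1$.
We have $Q\neq0$, since no object of the heart has class $-\lambda_1$.

If $K\ne0$, then $K$, $J$ and $Q$ must have heights $-1$, $0$ and $1$.
So $K$ is stable, $v(J)\in N'$ and $(v(J),\lambda_2)>0$.
Then $v(K)=v-v(J)$ contradicts the minimality of $v$.
Hence $K=0$, and $Q$ is an object of $\cP(\frac12)$ of class $\lambda_1$.
This proves the claim.
Note that $c(Q)=-2c(A)$.

By Proposition \ref{prop:symmetric}, there is an irreducible projective variety $R$ of pairs $(A,[g])$ whose image in $M(v)$ has dimension at least $n+2$.
The symplectic form of $M(v)$ has rank at least $4$ on this image.
By Mumford's theorem, the morphism $R\to M_1$ given by the cone is therefore surjective.
Let $R'$ be a component of the preimage of $Y_1$ that dominates $Y_1$.
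Then $\dim R'\ge n$, and $c(A)=0$ on $R'$.

A pencil in $\Hom(A,\DD A)$ gives a map $\PP^1\to M_1$ on which $\theta(\lambda_2)$ has degree $\pm(v,\lambda_2)\ne0$.
So by Lemma \ref{lem:norational}, $\Hom(A,\DD A)$ is one-dimensional at a very general point of $R'$.
Hence $R'\to M(v)$ is generically injective, and its image is the required subvariety.
\end{proof}

\subsection{An application: coisotropic subvarieties}
\begin{proof}[Proof of Corollary \ref{cor:voisin}]
By Theorem \ref{thm:main}, $M$ has a lift.
After resolving singularities, we obtain generically finite surjections
\[M\leftarrow\Gamma\to\tilde\Sigma^n\]
along which the symplectic form $\omega$ of $M$ pulls back to $\sum_i\pr_i^*\omega_{\tilde\Sigma}$.
This is a surface decomposition in the sense of \cite{V22}.
Products of curves in $\tilde\Sigma^n$ give a covering family of Lagrangian subvarieties.
This proves (2).

For (1), let $h$ be ample on $M$.
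Then
\[\int_\Gamma\pr_1^*L\cdots\pr_i^*L\cdot(\omega\bar\omega)^{n-i}h^i>0,\]
since the integrand is represented by a semipositive form which is positive at a general point.
Replace $L$ by the divisor of Lemma \ref{lem:surface}(2).
We find a subvariety $\Gamma_i\subset\Gamma$ of dimension $2n-i$ on which $c(z_1)=\cdots=c(z_i)=0$ and $(\omega\bar\omega)^{n-i}h^i$ has nonzero integral.
So $\Gamma_i$ is generically finite over its image in $M$.

The fibers of $\Gamma_i\to\tilde\Sigma^{n-i}$ have dimension at least $i$.
Along them $c$ is constant, and hence so is the class of the object in $K_0(X)_\QQ$.
Two points of $M$ with the same class in $K_0(X)_\QQ$ are rationally equivalent.
This is the theorem of Marian and Zhao \cite{MZ}, whose proof only uses the description of the diagonal by the relative $\Ext$ complex and so applies to $\cA$.
The images of these fibers are therefore constant cycle subvarieties.
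\end{proof}

\begin{thebibliography}{99}
\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BP} A.~Bayer and A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. 800 (2023).
\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).
\bibitem{Bot} A.~Bottini, \emph{Stable sheaves on K3 surfaces via wall-crossing}, Kyoto J. Math. 64 (2024).
\bibitem{Br} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem{CMP} F.~Charles, G.~Mongardi and G.~Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to $0$-cycles}, Compos. Math. 160 (2024).
\bibitem{Chen} H.~Chen, \emph{The Voisin map via families of extensions}, Math. Z. 299 (2021).
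\bibitem{Dav} B.~Davison, \emph{Purity and $2$-Calabi--Yau categories}, Invent. Math. 238 (2024).
\bibitem{Fer} A.~Ferretti, \emph{The Chow ring of double EPW sextics}, Algebra Number Theory 6 (2012).
\bibitem{FMOS} L.~Flapan, E.~Macr\`i, K.~O'Grady and G.~Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. 300 (2022).
\bibitem{GLZ} H.~Guo, Z.~Liu and S.~Zhang, \emph{Conics on Gushel--Mukai fourfolds, EPW sextics and Bridgeland moduli spaces}, Math. Res. Lett. 31 (2024).
\bibitem{KM} A.~Kuznetsov and D.~Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009).
\bibitem{KP} A.~Kuznetsov and A.~Perry, \emph{Derived categories of Gushel--Mukai varieties}, Compos. Math. 154 (2018).
\bibitem{LPZ} C.~Li, L.~Pertusi and X.~Zhao, \emph{Elliptic quintics on cubic fourfolds, O'Grady 10, and Lagrangian fibrations}, Adv. Math. 408 (2022).
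\bibitem{MZ} A.~Marian and X.~Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
\bibitem{Mar} E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).
\bibitem{OG06} K.~O'Grady, \emph{Irreducible symplectic $4$-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. 134 (2006).
\bibitem{OG13} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).
\bibitem{Perry} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).
\bibitem{PPZ} A.~Perry, L.~Pertusi and X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).
\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).
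\bibitem{SY} J.~Shen and Q.~Yin, \emph{K3 categories, one-cycles on cubic fourfolds, and the Beauville--Voisin filtration}, J. Inst. Math. Jussieu 19 (2020).
\bibitem{SYZ} J.~Shen, Q.~Yin and X.~Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).
\bibitem{V15} C.~Voisin, \emph{Rational equivalence of $0$-cycles on K3 surfaces and conjectures of Huybrechts and O'Grady}, in Recent Advances in Algebraic Geometry, Cambridge Univ. Press, 2015.
\bibitem{V16} C.~Voisin, \emph{Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties}, in K3 Surfaces and Their Moduli, Progr. Math. 315, 2016.
\bibitem{V22} C.~Voisin, \emph{Triangle varieties and surface decomposition of hyper-K\"ahler manifolds}, in Recent Developments in Algebraic Geometry, Cambridge Univ. Press, 2022.
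\bibitem{Zh} R.~Zhang, \emph{One-cycles on Gushel--Mukai fourfolds and the Beauville--Voisin filtration}, Sci. China Math. 67 (2024).
\end{thebibliography}
\end{document}
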